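\documentclass[12pt, onecolumn, draftclsnofoot]{IEEEtran}

\usepackage[noadjust]{cite}
\usepackage{enumerate}
\usepackage{amssymb, amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Cn}{\mathbb{C}}
\newcommand{\bone}{\boldsymbol{1}}
\DeclareMathOperator{\PAPR}{PAPR}
\DeclareMathOperator{\RM}{RM}

\begin{document}

\title{Quadratically Many Mutually Unbiased Bases\\ of Golay Sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The standard Golay sequences of length $2^m$ have peak-to-average power ratio (PAPR) at most $2$ and split into orthogonal bases, one binary basis for each Hamilton path on $m$ vertices. Grant-free multiple access asks for as many of these bases as possible with the least possible coherence. For even $m$, Paterson's bound allows at most $\binom m2$ binary bases. It is shown in this paper that this bound has the correct order of magnitude when $m$ is a multiple of $4$. For infinitely many $m$ there are $m(m+2)/8$ such bases, and for all $m\not\equiv2\pmod 4$ there are at least $(1/72-o(1))m^2$. Quaternary bases are treated by means of $\Z_4$-valued quadratic forms. The largest number of mutually unbiased quaternary Golay bases is $\Theta(m^2)$ for $m\not\equiv1\pmod4$, and for infinitely many $m$ it is determined within a factor of $2$. In the two remaining residue classes a linear lower bound is obtained.
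\end{abstract}

\section{Introduction}

Grant-free non-orthogonal multiple access (NOMA) lets many devices share $n$ subcarriers without scheduling \cite{Yu2021}. Each device owns a spreading sequence of length $n$, and the receiver identifies the few active devices by compressed sensing. There are more devices than subcarriers, so the sequences cannot be orthogonal, and reliable detection requires that their inner products be small. In addition, each sequence should have a low peak-to-average power ratio (PAPR), since the devices have simple amplifiers.
\par
The power constraint is met by Golay sequences. Davis and Jedwab \cite{Davis1999} showed that every Hamilton path on $m$ vertices gives a coset of the first-order Reed--Muller code $\RM(1,m)$ whose words are Golay sequences, and therefore have PAPR at most $2$. Such a coset provides an orthogonal basis of sequences of length $n=2^m$. A union of $L$ of these bases serves $Ln$ devices, and $L$ is called the \emph{overloading factor}. The problem is to make $L$ as large as possible while the coherence stays at its minimum. For even $m$ this means that the bases are mutually unbiased, or equivalently that the union of the cosets has the minimum distance of the Kerdock code.
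\par
A bound of Paterson states that $L\le\binom m2$ for even $m$ (see \cite{Paterson2000}, \cite{Paterson2002}, and \cite{Li2026} for a recent account). Yu \cite{Yu2021} found small sets by random search and pointed out that no construction was known. Explicit sets were subsequently given by Tian, Liu, and Li \cite{Tian2022} and by Xiang, Tang, and Qiu \cite{Xiang}. Li, Riera, Sarkar, and St\u{a}nic\u{a} \cite{Li2025} obtained $L=6$ for every multiple $m$ of $4$ by recursion. The most recent contributions are the extensions by Schur complements of Li, Riera, and St\u{a}nic\u{a} \cite{Li2026} and the constructions from complete graphs of Yu, Zheng, Yang, and Zhou \cite{Yu2026}. To our knowledge, no construction with $L$ of order $m^2$ has been given.
\par
We construct such sets. It follows that the optimal overloading factor is $\Theta(m^2)$ for binary sequences when $m\equiv0\pmod 4$, and for quaternary sequences when $m\not\equiv1\pmod4$. For binary sequences and odd $m$ we also obtain a quadratic lower bound. In the remaining cases we prove only a linear one.
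\par
The coherence of two Golay bases is controlled by the rank of a binary symmetric matrix. In the quaternary case this is a bound of Schmidt \cite{Schmidt2009} on $\Z_4$-valued quadratic forms. Our matrices are built from pairs of reflections $x\mapsto a-x$ of $\Z_p$, which are the matchings behind the classical perfect one-factorization of the complete graph \cite{Kotzig1964}, \cite{Anderson1973}. A pair of reflections gives a Hamilton path, and there are about $p^2/2$ pairs. The main observation is that \emph{any} two pairs lead to a matrix of full rank whenever $-1$ is a power of $2$ modulo $p$. This reduces to the argument that gives Zetterberg's codes \cite{Zetterberg1962} their minimum distance.
\par
Section~\ref{sec:system} describes the model and defines the quantities to be estimated. Section~\ref{sec:paths} translates the problem into linear algebra and contains the upper bounds. The basic families are constructed in Section~\ref{sec:reflections}, and Section~\ref{sec:mappings} gives two ways of passing from one family to another. These are combined in Section~\ref{sec:all} to cover all large $m$. Section~\ref{sec:conclusions} lists parameters and says what is left open.

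\section{System Model and Problem Statement}
\label{sec:system}

Let $n:=2^m$. We index the coordinates of $\Cn^n$ by $x\in\{0,1\}^m$, where $x$ stands for position $\sum_jx_j2^j$. The PAPR of a unit vector $\varphi=(\varphi_0,\dots,\varphi_{n-1})$ is
\[
\PAPR(\varphi):=\max_{|z|=1}\bigg|\sum_{\ell=0}^{n-1}\varphi_\ell z^\ell\bigg|^2 .
\]
The \emph{coherence} of a set of unit vectors is the largest value of $|\langle\varphi,\varphi'\rangle|$ over distinct members $\varphi,\varphi'$.
\par
Let $P$ be a Hamilton path on the vertex set $\{0,\dots,m-1\}$, and put
\[
Q_P(x):=\sum_{\{j,k\}\in P}x_jx_k,
\]
where the sum is over the edges of $P$. Let $\theta=(\theta_0,\dots,\theta_{m-1})$ consist of complex numbers of modulus $1$. The \emph{Golay basis} $\Phi(P,\theta)$ is the orthonormal basis formed by the vectors
\begin{equation}
\label{eqn:basis}
\varphi_u(x):=2^{-m/2}(-1)^{Q_P(x)+u\cdot x}\prod_{j=0}^{m-1}\theta_j^{x_j},\quad u\in\{0,1\}^m.
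\end{equation}
Each of them has PAPR at most $2$. This is proved in \cite{Davis1999} when the $\theta_j$ are roots of unity of $2$-power order, and it follows in general by continuity. We call the basis \emph{binary} if every $\theta_j$ equals $1$, and \emph{quaternary} if every $\theta_j$ lies in $\{1,i\}$. Changing the sign of some $\theta_j$ only permutes the vectors.
\par
A union of two orthonormal bases has coherence at least $2^{-m/2}$. Equality holds exactly when all inner products between the two bases have modulus $2^{-m/2}$, in which case the bases are \emph{mutually unbiased}. For binary Golay bases and odd $m$, the least possible coherence is $2^{-(m-1)/2}$ \cite[Cor.~1]{Yu2021}. We therefore make the following definition.
\begin{definition}
For $m\ge2$, let $L_2(m)$ be the largest number of binary Golay bases whose union has coherence at most $2^{-\lfloor m/2\rfloor}$. Let $L_4(m)$ be the largest number of mutually unbiased quaternary Golay bases.
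\end{definition}
\par
Our aim is to find the growth of $L_2(m)$ and $L_4(m)$.

\section{Path Matrices}
\label{sec:paths}

From now on matrices have entries in $\F_2$, vectors are columns, and $\bone$ is the all-one vector. The \emph{corank} of a square matrix is the dimension of its kernel.
\begin{definition}
A \emph{path matrix} of order $m$ is a symmetric $m\times m$ matrix whose off-diagonal part is the adjacency matrix of a Hamilton path. It is \emph{binary} if its diagonal is zero. A \emph{family} of order $m$ and size $K$ is a list $B_1,\dots,B_K$ of path matrices of order $m$, and it is binary if all its members are. The family has \emph{defect at most $c$} if $B_k+B_l$ has corank at most $c$ whenever $k\ne l$.
\end{definition}
\par
Any set of $m$ labels may serve as the vertex set, provided that it is the same for all members. A list may contain repetitions, but it cannot do so if its defect is less than $m$.
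\par
A symmetric matrix $B=(b_{jk})$ defines the $\Z_4$-valued quadratic form
\[
Q_B(x):=\sum_jb_{jj}x_j+2\sum_{j<k}b_{jk}x_jx_k .
\]
If $B$ is a path matrix with path $P$, we write $\Phi(B)$ for the quaternary Golay basis $\Phi(P,\theta)$ with $\theta_j=i^{b_{jj}}$. Its vectors are $2^{-m/2}i^{Q_B(x)}(-1)^{u\cdot x}$. The next lemma is known.
\begin{lemma}
\label{lem:rank}
Let $B$ and $B'$ be path matrices such that $B+B'$ has rank $r$. Then every inner product between $\Phi(B)$ and $\Phi(B')$ has modulus at most $2^{-r/2}$. If $B$ and $B'$ are binary, this value is attained.
\end{lemma}
\begin{proof}
We have $Q_B(x)-Q_{B'}(x)\equiv Q_{B+B'}(x)+2w\cdot x\pmod 4$, where $w_j=1$ exactly when $b_{jj}=0$ and $b'_{jj}=1$. Hence each inner product has the form
\[
2^{-m}\sum_xi^{Q_{B+B'}(x)}(-1)^{u\cdot x}.
\]
By \cite[Sec.~V]{Schmidt2009}, for a symmetric matrix of rank $r$ this sum over $x$ has modulus at most $2^{m-r/2}$. The statement on binary matrices is \cite[Lem.~1]{Yu2021}; see also \cite[Ch.~15]{MacWilliams1977}.
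\end{proof}
\par
Thus $L_2(m)$ is the largest size of a binary family of order $m$ with defect $0$ if $m$ is even, and with defect at most $1$ if $m$ is odd. Moreover $L_4(m)$ is at least the size of any family of order $m$ with defect $0$.
\par
We now turn to upper bounds. The case $c=0$ of the following theorem is Paterson's bound.
\begin{theorem}
\label{thm:upper2}
For $0\le c\le m-2$, a binary family of order $m$ and defect at most $c$ has size at most $\frac12m(m-1)\cdots(m-c-1)$.
\end{theorem}
\begin{proof}
Each path can be traversed in two directions. To a traversal $(v_1,\dots,v_m)$ assign the label $(v_1,\dots,v_{c+1},v_m)$, which consists of $c+2$ distinct vertices. It is enough to show that all labels are distinct. The two traversals of one path have different labels. Suppose that traversals belonging to $B_k$ and $B_l$, where $k\ne l$, have the same label. Then $v_1,\dots,v_c$ have the same neighbors in both paths, so the $c$ corresponding unit vectors lie in the kernel of $B_k+B_l$. So does $\bone$, because $B_k\bone$ and $B_l\bone$ both equal the indicator vector of $\{v_1,v_m\}$. These $c+1$ vectors are independent, which is a contradiction.
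\end{proof}
\par
Arbitrary phases gain at most a factor of $2$ over Paterson's bound.
\begin{theorem}
\label{thm:upper4}
For $m\ge2$, a set of mutually unbiased Golay bases has at most $m(m-1)$ members.
\end{theorem}
\begin{proof}
Fix a vertex $v$. Its neighborhood in a Hamilton path has one or two elements, so there are $(m-1)+\binom{m-1}2=\binom m2$ possibilities for it. Let $\Phi(P,\theta)$ and $\Phi(P',\theta')$ be unbiased, and suppose that $v$ has the same neighborhood in $P$ and $P'$. Then $Q_P-Q_{P'}$ does not involve $x_v$. By (\ref{eqn:basis}),
\[
\langle\varphi_u,\varphi'_0\rangle=\big(1+(-1)^{u_v}\theta_v/\theta'_v\big)\,R,
\]
where $R$ does not depend on $u_v$. The left-hand side has the same nonzero modulus for both values of $u_v$. Therefore $\theta_v/\theta'_v=\pm i$. No three numbers have all their pairwise ratios in $\{\pm i\}$, so each neighborhood occurs for at most two bases.
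\end{proof}
\begin{corollary}
\label{cor:upper}
We have $L_4(m)\le m(m-1)$ and
\[
L_2(m)\le\begin{cases}
m(m-1)/2&\mbox{if $m$ is even}\\
m(m-1)(m-2)/2&\mbox{if $m$ is odd.}
\end{cases}
\]
\end{corollary}

\section{Families From Reflections}
\label{sec:reflections}

Let $p$ be an odd prime and put $\Z_p^*:=\Z_p\setminus\{0\}$. We call $p$ \emph{admissible} if $2^k\equiv-1\pmod p$ for some positive integer $k$. Every prime $p\equiv\pm3\pmod8$ is admissible, since then $2^{(p-1)/2}\equiv-1\pmod p$.
\par
A \emph{pair} is a subset of $\Z_p$ with two elements. For a pair $S$, let $H_S$ be the symmetric matrix indexed by $\Z_p$ with
\[
(H_S)_{x,y}=1\quad\mbox{if and only if}\quad x+y\in S .
\]
Every row and every column of $H_S$ contains exactly two ones. Let $H_S^\circ$ be the matrix indexed by $\Z_p^*$ that results from deleting row $0$ and column $0$. All our constructions rest on the following theorem.
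\begin{theorem}
\label{thm:key}
Let $S$ and $T$ be distinct pairs. Suppose that $p$ is admissible, or that $S=-S$ and $T=-T$. Then $H_S^\circ+H_T^\circ$ is nonsingular.
\end{theorem}
\begin{proof}
Write $S=\{a,b\}$ and $T=\{c,d\}$, and let $\zeta\ne1$ be a $p$th root of unity in the algebraic closure of $\F_2$. We first show, by the usual argument for Zetterberg codes, that
\begin{equation}
\label{eqn:sidon}
\zeta^a+\zeta^b\ne\zeta^c+\zeta^d .
\end{equation}
Assume that equality holds. The common value is nonzero because $a\ne b$. If $2^k\equiv-1\pmod p$, raising both sides to the power $2^k$ gives
\[
\frac{\zeta^a+\zeta^b}{\zeta^{a+b}}=\frac{\zeta^c+\zeta^d}{\zeta^{c+d}},
\]
and so $\zeta^{a+b}=\zeta^{c+d}$. If instead $S=-S$ and $T=-T$, then $a+b=c+d=0$ and the same conclusion holds. Hence $\{\zeta^a,\zeta^b\}$ and $\{\zeta^c,\zeta^d\}$ are the sets of roots of the same quadratic polynomial. This forces $S=T$, and (\ref{eqn:sidon}) follows.
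\par
Now let $z$ lie in the kernel of $H_S^\circ+H_T^\circ$, and extend it by $z_0:=0$. With $M:=H_S+H_T$ we have $(Mz)_x=0$ for $x\ne0$. The columns of $M$ have even weight, so $(Mz)_0=0$ as well. Put $z(X):=\sum_{y=0}^{p-1}z_yX^y$. Since $(H_Sz)_x=z_{a-x}+z_{b-x}$, and similarly for $T$, we obtain
\[
0=\sum_{x\in\Z_p}\zeta^x(Mz)_x=(\zeta^a+\zeta^b+\zeta^c+\zeta^d)\,z(\zeta^{-1}).
\]
By (\ref{eqn:sidon}), $z(X)$ vanishes at all $p-1$ nontrivial $p$th roots of unity. It also vanishes at $0$, and its degree is at most $p-1$. Therefore $z=0$.
\end{proof}
\par
We read the matrices $H_S$ as graphs in two ways. Let $X$ and $Y$ be disjoint copies of $\Z_p^*$, and let $\Gamma_S$ be the bipartite graph in which $x\in X$ is adjacent to $y\in Y$ when $x+y\in S$. Its biadjacency matrix is $H_S^\circ$. By an \emph{arc} we mean a path in $\Gamma_S$ with one end in $X$ and the other end in $Y$.
\begin{lemma}
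\label{lem:graphs}
Let $S=\{a,b\}$ be a pair.
\begin{enumerate}[a)]
\item The graph $\Gamma_S$ is a single arc if $0\in S$, and it is the disjoint union of two arcs otherwise.
\item The matrix $H_S$ is a path matrix of order $p$.
\end{enumerate}
\end{lemma}
\begin{proof}
The bipartite graph with biadjacency matrix $H_S$ is $2$-regular. Two steps in it lead from $x$ through $a-x$ to $x+(b-a)$. Since $b-a$ generates $\Z_p$, this graph is a single cycle of length $2p$. The two copies of $0$ lie at odd distance on the cycle, and they are adjacent exactly when $0\in S$. Deleting them leaves two paths, each with an even number of vertices, one of which is empty exactly when $0\in S$. This proves a).
\par
The graph on $\Z_p$ given by the off-diagonal part of $H_S$ is connected, as it arises from the cycle by identifying the two copies of each element. The vertices $a/2$ and $b/2$ have degree $1$ and all others have degree $2$. This proves b).
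\end{proof}
\par
The first reading gives binary families.
\begin{theorem}
\label{thm:binary}
Let $p$ be admissible. Then there exist binary families of size $\binom p2$
\begin{enumerate}[a)]
\item of order $2p-2$ and defect $0$, and
\item of order $2p-3$ and defect at most $1$.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $S$ be a pair. If $0\notin S$, add to $\Gamma_S$ the edge that joins the ends in $X$ of its two arcs. If $0\in S$, add nothing. By Lemma~\ref{lem:graphs} the result is a Hamilton path $P_S$ on $X\cup Y$, and it has no edge inside $Y$. For distinct pairs $S$ and $T$, the sum of the adjacency matrices of $P_S$ and $P_T$ has the form
\[
\begin{pmatrix}E&M\\M&0\end{pmatrix},\quad\mbox{where}\quad M=H_S^\circ+H_T^\circ .
\]
Whatever $E$ is, this matrix is nonsingular by Theorem~\ref{thm:key}. This proves a).
\par
For b), fix $y_0\in Y$ and delete it from every $P_S$. If $y_0$ had two neighbors, join them by an edge. These neighbors lie in $X$, so we obtain Hamilton paths on $2p-3$ vertices that still have no edge inside $Y$. The sum of two adjacency matrices now has the form
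\[
\begin{pmatrix}E'&N\\N^T&0\end{pmatrix},
\]
where $N$ is $M$ with one column deleted. So $N$ has $p-1$ rows and $p-2$ independent columns. A vector $(\xi,\eta)$ in the kernel satisfies $N^T\xi=0$, which confines $\xi$ to a space of dimension $1$. It also satisfies $N\eta=E'\xi$, which determines $\eta$ from $\xi$. Hence the corank is at most $1$.
\end{proof}
\par
The second reading needs only half as many vertices. It produces entries on the diagonal, and so it leads to quaternary sequences.
\begin{theorem}
\label{thm:quaternary}
Let $p$ be admissible. For a pair $S\subseteq\Z_p^*$, let $r_S$ be the indicator vector of $S$ in $\Z_p^*$, and put
\[
B_S:=H_S^\circ+r_Sr_S^T .
\]
These matrices form a family of order $p-1$, size $\binom{p-1}2$, and defect $0$.
\end{theorem}
\begin{proof}
In the path of $H_S$, the neighbors of the vertex $0$ are the two elements of $S$. They are not adjacent to each other, since a path contains no triangle. Off the diagonal, passing from $H_S$ to $B_S$ deletes the vertex $0$ and joins its neighbors. Thus $B_S$ is a path matrix.
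\par
The rows of $H_S$ have even weight, so $H_S^\circ\bone=r_S$. Also $r_S\cdot\bone=0$. Let $S\ne T$, put $M:=H_S^\circ+H_T^\circ$, and note that $M\bone=r_S+r_T$. Suppose that $(B_S+B_T)z=0$, that is,
\begin{equation}
\label{eqn:kernel}
Mz=(r_S\cdot z)\,r_S+(r_T\cdot z)\,r_T .
\end{equation}
Multiplying by $\bone^T$ from the left gives $(r_S+r_T)\cdot z=0$. So $r_S\cdot z$ and $r_T\cdot z$ have a common value $\epsilon$, and (\ref{eqn:kernel}) becomes $Mz=\epsilon M\bone$. Theorem~\ref{thm:key} gives $z=\epsilon\bone$. Then $\epsilon=r_S\cdot z=0$, and therefore $z=0$.
\end{proof}
\par
We record the resulting sets of sequences.
\begin{construction}
\label{con:binary}
Let $p$ be admissible and $m=2p-2$. Theorem~\ref{thm:binary} gives $m(m+2)/8$ mutually unbiased binary Golay bases of length $2^m$. This exceeds one quarter of Paterson's bound. For length $2^{m-1}$ it gives the same number of binary Golay bases with optimal coherence.
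\end{construction}
\begin{construction}
\label{con:quaternary}
Let $p$ be admissible and $m=p-1$. Theorem~\ref{thm:quaternary} gives $m(m-1)/2$ mutually unbiased quaternary Golay bases of length $2^m$. This is exactly one half of the bound in Theorem~\ref{thm:upper4}, which holds for every alphabet.
\end{construction}
\par
We shall also need a smaller binary family that exists for every odd prime. It comes from the classical decomposition of the complete graph on $\Z_p$ into circulant Hamilton cycles.
\begin{construction}
\label{con:circulant}
Let $p$ be an odd prime. For $1\le d\le(p-1)/2$, let $C_d$ be the adjacency matrix of the path $d,2d,\dots,(p-1)d$ on $\Z_p^*$. Then $(C_d)_{x,y}=1$ exactly when $x-y\in\{d,-d\}$. So $C_d$ is obtained from $H^\circ_{\{d,-d\}}$ by the column permutation $y\mapsto-y$. By Theorem~\ref{thm:key}, the matrices $C_d$ form a binary family of order $p-1$, size $(p-1)/2$, and defect $0$.
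\end{construction}

\section{Mappings Between Families}
\label{sec:mappings}

In this section we change the order of a family without changing its size or increasing its defect. The first result raises the order. It is a block elimination, in the same spirit as the recursions in \cite{Li2025} and \cite{Li2026}, in which the new blocks are supplied by Theorem~\ref{thm:key}.
\begin{theorem}
\label{thm:extend}
Suppose that there is a family of order $m\ge1$, size $K$, and defect at most $c$. Let $p$ be admissible with $\binom{p-1}2\ge K$. Then there is a family of order $m+2p-2$, size $K$, and defect at most $c$. It is binary if the given family is binary.
\end{theorem}
\begin{proof}
Let $B_1,\dots,B_K$ be the given family, with vertex set $V$ disjoint from $X\cup Y$. Choose distinct pairs $S_1,\dots,S_K\subseteq\Z_p^*$. By Lemma~\ref{lem:graphs}, $\Gamma_{S_k}$ consists of two arcs. Join their two ends in $X$ to the two ends of the path of $B_k$, one to each. If $m=1$, join both to the single vertex. This gives a Hamilton path on $V\cup X\cup Y$. Keeping the diagonal of $B_k$, we obtain the path matrix
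\[
\widetilde B_k=\begin{pmatrix}B_k&U_k&0\\U_k^T&0&H_{S_k}^\circ\\0&H_{S_k}^\circ&0\end{pmatrix},
\]
where $U_k$ records the two new edges.
\par
Let $k\ne l$, and write $M:=H_{S_k}^\circ+H_{S_l}^\circ$ and $U:=U_k+U_l$. A vector $(\upsilon,\xi,\eta)$ lies in the kernel of $\widetilde B_k+\widetilde B_l$ if and only if
\[
(B_k+B_l)\upsilon=U\xi,\qquad M\eta=U^T\upsilon,\qquad M\xi=0 .
\]
Since $M$ is nonsingular, the last equation gives $\xi=0$ and the middle one determines $\eta$ from $\upsilon$. The first then says that $\upsilon$ lies in the kernel of $B_k+B_l$. So $\widetilde B_k+\widetilde B_l$ and $B_k+B_l$ have the same corank.
\end{proof}
\par
The second result lowers the order and passes from binary to quaternary sequences. The map is the correspondence between binary and quaternary Kerdock sets of Calderbank, Cameron, Kantor, and Seidel \cite{Calderbank1997}. We need only add that it preserves paths, but we give the whole proof.
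\begin{theorem}
\label{thm:reduce}
If there is a binary family of order $m+1\ge2$, size $K$, and defect $0$, then there is a family of order $m$, size $K$, and defect $0$.
\end{theorem}
\begin{proof}
Write the members of the given family as
\[
A_k=\begin{pmatrix}A_k^\circ&r_k\\r_k^T&0\end{pmatrix},
\]
and put $B_k:=A_k^\circ+r_kr_k^T$. Off the diagonal, this deletes the last vertex and joins its neighbors if it has two. So $B_k$ is a path matrix.
\par
Let $k\ne l$ and $(B_k+B_l)z=0$. Since $A_k^\circ$ and $A_l^\circ$ are symmetric with zero diagonal,
\[
0=z^T(B_k+B_l)z=r_k\cdot z+r_l\cdot z .
\]
Let $\epsilon$ be the common value of $r_k\cdot z$ and $r_l\cdot z$. Then $(A_k^\circ+A_l^\circ)z+\epsilon(r_k+r_l)=0$ and $(r_k+r_l)\cdot z=0$. Hence $(z,\epsilon)$ lies in the kernel of $A_k+A_l$, and so $z=0$.
\end{proof}
\begin{corollary}
\label{cor:reduce}
For odd $m\ge3$ we have $L_4(m)\ge L_2(m+1)$.
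\end{corollary}

\section{Families of All Large Orders}
\label{sec:all}

To reach a prescribed order with Theorem~\ref{thm:extend}, we must write a given number as a sum of terms $2p-2$ in which every $p$ is admissible and large. We use the following form of Vinogradov's three primes theorem.
\begin{quote}
Let $\delta>0$ and let $b_1,b_2,b_3$ be odd. Then every sufficiently large integer $N\equiv b_1+b_2+b_3\pmod8$ is a sum of primes $p_1+p_2+p_3$ with $p_j\equiv b_j\pmod 8$ and $|p_j-N/3|<\delta N$.
\end{quote}
This is, for instance, the case of \cite[Cor.~1.7]{Green2010} given by the three forms $8x+b_1$, $8y+b_2$, and $N-8x-8y-b_1-b_2$, which have complexity $1$ and no local obstruction.
\begin{lemma}
\label{lem:primes}
Let $\epsilon>0$. Every sufficiently large multiple $t$ of $4$ can be written as
\[
t=(2p_1-2)+(2p_2-2)+(2p_3-2),
\]
where each $p_j$ is admissible and satisfies $\binom{p_j-1}2\ge(1/72-\epsilon)t^2$.
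\end{lemma}
\begin{proof}
The number $N:=t/2+3$ is odd. The sums of three elements of $\{3,5\}$ are $9,11,13,15$, and these cover all odd residues modulo $8$. Hence $N=p_1+p_2+p_3$ with primes $p_j\equiv\pm3\pmod8$ that satisfy $p_j>(1/3-\delta)N$. They are admissible, and the stated inequality holds if $\delta$ is small enough.
\end{proof}
\par
Three applications of Theorem~\ref{thm:extend} give the following.
\begin{corollary}
\label{cor:pad}
Let $\epsilon>0$, and let $t$ be a multiple of $4$ that is sufficiently large in terms of $\epsilon$. If there is a family of order $m\ge1$, defect at most $c$, and size $K\le(1/72-\epsilon)t^2$, then there is a family of order $m+t$, defect at most $c$, and size $K$. It is binary if the given family is binary.
\end{corollary}
\par
We can now prove the two main results. In both, $o(1)$ refers to $m\to\infty$.
\begin{theorem}
\label{thm:main2}
We have
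\[
L_2(m)\ge\begin{cases}
(1/72-o(1))\,m^2&\mbox{if $m\not\equiv2\pmod4$}\\
(1/2-o(1))\,m&\mbox{if $m\equiv2\pmod4$.}
\end{cases}
\]
In particular $L_2(m)=\Theta(m^2)$ for $m\equiv0\pmod4$.
\end{theorem}
\begin{proof}
Fix a small $\epsilon>0$ and let $m$ be large.
\par
If $m\equiv0\pmod4$, apply Lemma~\ref{lem:primes} with $t=m$, and put $K:=\lfloor(1/72-\epsilon)t^2\rfloor$. Take $K$ members of the family of order $2p_1-2$ in Theorem~\ref{thm:binary}~a). Apply Theorem~\ref{thm:extend} with $p_2$ and then with $p_3$. The result is a binary family of order $m$, size $K$, and defect $0$.
\par
If $m\equiv3\pmod4$, do the same with $t=m+1$, starting from the family of order $2p_1-3$ in Theorem~\ref{thm:binary}~b). The result has order $m$ and defect at most $1$.
\par
If $m\equiv1\pmod4$, note that any number of copies of the $1\times1$ zero matrix form a binary family of order $1$ and defect at most $1$. Apply Corollary~\ref{cor:pad} with $t=m-1$.
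\par
If $m\equiv2\pmod4$, the prime number theorem for arithmetic progressions gives a prime $p\equiv3\pmod4$ with $(1-2\epsilon)m\le p\le(1-\epsilon)m$. Then $t:=m-(p-1)$ is a multiple of $4$ and $t\ge\epsilon m$. Thus $(p-1)/2\le(1/72-\epsilon)t^2$ for large $m$. Applying Corollary~\ref{cor:pad} to Construction~\ref{con:circulant} gives a binary family of order $m$, size $(p-1)/2$, and defect $0$.
\par
The last assertion follows from Corollary~\ref{cor:upper}.
\end{proof}
\begin{theorem}
\label{thm:main4}
We have
\[
L_4(m)\ge\begin{cases}
(1/72-o(1))\,m^2&\mbox{if $m\equiv0,3\pmod4$}\\
(1/98-o(1))\,m^2&\mbox{if $m\equiv2\pmod4$}\\
(1/2-o(1))\,m&\mbox{if $m\equiv1\pmod4$.}
\end{cases}
\]
In particular $L_4(m)=\Theta(m^2)$ for $m\not\equiv1\pmod4$.
\end{theorem}
\begin{proof}
For $m\equiv0\pmod4$ we have $L_4(m)\ge L_2(m)$, and for odd $m$ we have Corollary~\ref{cor:reduce}. In these cases the claim follows from Theorem~\ref{thm:main2}.
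\par
Let $m\equiv2\pmod4$, and choose a prime $p\equiv3\pmod8$ with $p=(1/7+o(1))m$. Theorem~\ref{thm:quaternary} gives a family of order $p-1$, defect $0$, and size $(1/98+o(1))m^2$. The number $t:=m-(p-1)$ is a multiple of $4$ and satisfies $t^2/72=(1/98+o(1))m^2$. After discarding $o(m^2)$ members, we may apply Corollary~\ref{cor:pad} to obtain a family of order $m$ and defect $0$. The last assertion follows again from Corollary~\ref{cor:upper}.
\end{proof}
\par
For even $m$, two binary Golay bases are unbiased exactly when the corresponding cosets $Q_P+\RM(1,m)$ lie at Hamming distance $2^{m-1}-2^{m/2-1}$, which is the largest distance possible. So Theorem~\ref{thm:main2} can be restated for codes.
\begin{corollary}
Let $m\equiv0\pmod4$. Consider the unions of cosets $Q_P+\RM(1,m)$ that have minimum distance at least $2^{m-1}-2^{m/2-1}$, the minimum distance of the Kerdock code. The largest of these codes has $\Theta(m^22^m)$ codewords, all with PAPR at most $2$.
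\end{corollary}

\section{Final Remarks}
\label{sec:conclusions}

We have shown that quadratically many bases of standard Golay sequences can have optimal coherence. Table~\ref{tab:parameters} lists the parameters given by Constructions~\ref{con:binary} and~\ref{con:quaternary} for small admissible primes, next to the upper bounds of Corollary~\ref{cor:upper}. The sequences are explicit, since each path is obtained by applying two reflections of $\Z_p$ in turn.
\begin{table}[t]
\centering
\caption{Numbers of Mutually Unbiased Golay Bases of Length $2^m$}
\label{tab:parameters}
\begin{tabular}{c||c|c|c||c|c|c}
\hline
&\multicolumn{3}{c||}{binary, Construction~\ref{con:binary}}&\multicolumn{3}{c}{quaternary, Construction~\ref{con:quaternary}}\\
$p$&$m$&bases&upper bound&$m$&bases&upper bound\\\hline\hline
5&8&10&28&4&6&12\\
11&20&55&190&10&45&90\\
13&24&78&276&12&66&132\\
17&32&136&496&16&120&240\\
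19&36&171&630&18&153&306\\\hline
\end{tabular}
\end{table}
\par
Three questions are not answered here. First, we have determined orders of magnitude and not exact values. In particular we do not know whether Paterson's bound is attained for infinitely many $m$. Second, for odd $m$ we know only that the order of $L_2(m)$ lies between $m^2$ and $m^3$. Third, our lower bounds are only linear for $L_2(m)$ with $m\equiv2\pmod4$ and for $L_4(m)$ with $m\equiv1\pmod4$.
\par
For $m\equiv2\pmod4$, quadratically many binary bases do exist at the next possible coherence $2^{1-m/2}$. To see this, apply Corollary~\ref{cor:pad} to copies of the binary path matrix of order $2$, which form a family of defect at most $2$. To reach the optimal coherence it would be enough to find binary families of defect $0$ and size $\Omega(m^2)$ for a set of orders $m\equiv2\pmod4$ with bounded ratios between consecutive members. Corollaries~\ref{cor:pad} and~\ref{cor:reduce} would then settle both remaining residue classes.

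\begin{thebibliography}{99}

\bibitem{Anderson1973}
B.~A. Anderson, ``Finite topologies and Hamiltonian paths,'' \emph{J. Combin. Theory Ser. B}, vol.~14, pp.~87--93, 1973.

\bibitem{Calderbank1997}
A.~R. Calderbank, P.~J. Cameron, W.~M. Kantor, and J.~J. Seidel, ``$\Z_4$-Kerdock codes, orthogonal spreads, and extremal Euclidean line-sets,'' \emph{Proc. London Math. Soc.}, vol.~75, pp.~436--480, 1997.

\bibitem{Davis1999}
J.~A. Davis and J.~Jedwab, ``Peak-to-mean power control in OFDM, Golay complementary sequences, and Reed--Muller codes,'' \emph{IEEE Trans. Inf. Theory}, vol.~45, pp.~2397--2417, 1999.

\bibitem{Green2010}
B.~Green and T.~Tao, ``Linear equations in primes,'' \emph{Ann. of Math.}, vol.~171, pp.~1753--1850, 2010.

\bibitem{Kotzig1964}
A.~Kotzig, ``Hamilton graphs and Hamilton circuits,'' in \emph{Theory of Graphs and its Applications (Smolenice, 1963)}, Prague, 1964, pp.~63--82.

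\bibitem{Li2025}
C.~Li, C.~Riera, P.~Sarkar, and P.~St\u{a}nic\u{a}, ``On the codebook design for NOMA schemes from bent functions,'' arXiv:2512.16560, 2025.

\bibitem{Li2026}
C.~Li, C.~Riera, and P.~St\u{a}nic\u{a}, ``Compatible permutations by Schur-complement extensions and their applications to NOMA codebooks and MUBs,'' arXiv:2611.40762, 2026.

\bibitem{MacWilliams1977}
F.~J. MacWilliams and N.~J.~A. Sloane, \emph{The Theory of Error-Correcting Codes}. Amsterdam: North-Holland, 1977.

\bibitem{Paterson2000}
K.~G. Paterson, ``Generalized Reed--Muller codes and power control in OFDM modulation,'' \emph{IEEE Trans. Inf. Theory}, vol.~46, pp.~104--120, 2000.

\bibitem{Paterson2002}
K.~G. Paterson, ``Sequences for OFDM and multi-code CDMA: Two problems in algebraic coding theory,'' in \emph{Sequences and Their Applications (SETA '01)}. London: Springer, 2002, pp.~46--71.

\bibitem{Schmidt2009}
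K.-U. Schmidt, ``Quaternary constant-amplitude codes for multicode CDMA,'' \emph{IEEE Trans. Inf. Theory}, vol.~55, pp.~1824--1832, 2009; arXiv:cs/0611162.

\bibitem{Tian2022}
L.~Tian, T.~Liu, and Y.~Li, ``New constructions of binary Golay spreading sequences for uplink grant-free NOMA,'' \emph{IEEE Commun. Lett.}, 2022.

\bibitem{Xiang}
C.~Xiang, C.~Tang, and W.~Qiu, ``Three new classes of spreading sequence sets with low correlation and PAPR,'' as cited in \cite{Yu2026}.

\bibitem{Yu2021}
N.~Y. Yu, ``Binary Golay spreading sequences and Reed--Muller codes for uplink grant-free NOMA,'' \emph{IEEE Trans. Commun.}, vol.~69, 2021; arXiv:2004.01446.

\bibitem{Yu2026}
T.~Yu, X.~Zheng, Y.~Yang, and Z.~Zhou, ``New sets of sequences with low PAPR and low time-domain cross-correlation using complete graph,'' arXiv:2612.00763, 2026.

\bibitem{Zetterberg1962}
L.-H. Zetterberg, ``Cyclic codes from irreducible polynomials for correction of multiple errors,'' \emph{IRE Trans. Inf. Theory}, vol.~8, pp.~13--20, 1962.

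\end{thebibliography}

\end{document}
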